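\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\SVC}{\mathrm{SVC}}
\newcommand{\LVC}{\mathrm{LVC}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\Var}{Var}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}

\begin{document}
\title[Sharp bounds for small slicewise VC-dimension]{Sharp bounds for homogeneous partitions of hypergraphs of small slicewise VC-dimension}
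\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry proved that $3$-uniform hypergraphs of slicewise VC-dimension at most $d$ have $\e$-homogeneous partitions of double exponential size. Gishboliner, Shapira and Wigderson lowered the bound to $2^{\e^{-K}}$, with an exponent $K$ that grows with $d$. We show that for all $d\geq 2$ and all small $\e$, the optimal bound is $2^{\Theta(d^2\e^{-2}\log(1/\e))}$, with absolute implied constants. More generally, for $k$-uniform hypergraphs with $k\geq 3$ it is $2^{\Theta_k(d^{k-1}\e^{-(2k-4)}\log(1/\e))}$. The upper bound comes from a sharp form of Haussler's packing lemma for subsets of a product. The matching construction is built from a random code.
\end{abstract}

\maketitle

\section{Introduction}

A family of sets \emph{shatters} a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. The largest size of a shattered set is the \emph{VC-dimension} of the family. For a graph $G$, we write $\VC(G)$ for the VC-dimension of its family of neighborhoods. By results of Alon--Fischer--Newman \cite{AFN}, Lov\'asz--Szegedy \cite{LS} and Fox--Pach--Suk \cite{FPS}, a graph of bounded VC-dimension can be cut into $\e^{-O(1)}$ parts so that nearly all pairs of parts have density within $\e$ of $0$ or $1$. This paper determines how many parts are needed in a hypergraph version of this statement.

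Let $H=(V,E)$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, and let $\overline{E}\subseteq V^k$ be the set of all orderings of its edges. The \emph{cells} of a partition $\calP$ of $V$ are the sets $P_1\times\dots\times P_k$ with $P_1,\dots,P_k\in\calP$, repetitions allowed. The \emph{density} of a cell $Q$ is $|\overline{E}\cap Q|/|Q|$. The partition is \emph{$\e$-homogeneous} if the cells with density in $[\e,1-\e]$ contain at most $\e|V|^k$ tuples altogether.

Polynomial bounds persist for $k$-graphs under a strong notion of bounded VC-dimension \cite{CS,FPS}, but homogeneous partitions of bounded size exist under a weaker hypothesis. For $S\in\binom{V}{k-2}$, the \emph{slice graph} $H_S$ is the graph on $V$ in which $y$ and $z$ are adjacent when $S\cup\{y,z\}\in E$. The \emph{slicewise VC-dimension} of $H$ is
$$
\SVC(H):=\max\Big\{\VC(H_S): S\in\binom{V}{k-2}\Big\}.
$$
Let $M_k(d,\e)$ be the least $M$ such that every $k$-graph $H$ with $\SVC(H)\leq d$ has an $\e$-homogeneous partition with at most $M$ parts.

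Chernikov and Towsner \cite{CT} showed that $M_k(d,\e)$ is finite. Independently, Terry and Wolf \cite{TW} gave a Wowzer type bound for $k=3$. This was greatly improved by Terry.

\begin{theorem}[Terry \cite{T1}]\label{thm:terry}
For every $d\geq 1$ there is $K$ such that, for all small $\e>0$, every sufficiently large $3$-graph $H$ with $\SVC(H)\leq d$ has an $\e$-homogeneous partition with at most $2^{2^{\e^{-K}}}$ parts.
\end{theorem}

Terry also proved a lower bound of the form $2^{\e^{-c}}$ in \cite{T2}, and conjectured that the double exponential is necessary. The conjecture was refuted by the following theorem. To our knowledge it is the best previous bound, and it is the one used in the recent work of Sheats and Terry \cite{ST}.

\begin{theorem}[Gishboliner, Shapira, Wigderson \cite{GSW}]\label{thm:gsw}
For all $k\geq 3$ and $d\geq 1$ there is $K=K(k,d)$ such that $M_k(d,\e)\leq 2^{\e^{-K}}$ for all small $\e>0$.
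\end{theorem}

The bound proved in \cite{GSW} is exponential in the size of homogeneous partitions of the slice graphs, so its exponent $K$ tends to infinity with $d$. Our main result shows that the true exponent is $2k-4$, whatever the value of $d$. It determines $\log M_k(d,\e)$ up to a factor depending only on $k$.

\begin{theorem}\label{thm:main}
For every $k\geq 3$ there are $c,C,\e^*>0$ such that for all $d\geq 2$ and $0<\e<\e^*$,
$$
c\,\frac{d^{k-1}}{\e^{2k-4}}\log\frac1\e\ \leq\ \log M_k(d,\e)\ \leq\ C\,\frac{d^{k-1}}{\e^{2k-4}}\log\frac1\e .
$$
In particular, $M_3(d,\e)=(1/\e)^{\Theta(d^2/\e^2)}$.
\end{theorem}

The upper bound is achieved by equipartitions, with no assumption on the number of vertices. The lower bound holds for arbitrary partitions of arbitrarily large $k$-graphs.

Theorems \ref{thm:terry} and \ref{thm:gsw} are used in \cite{T2,ST} to bound the size of weak regular partitions. A cell $P_1\times\dots\times P_k$ is \emph{weakly $\e$-regular} if its density changes by at most $\e$ whenever each $P_i$ is replaced by a subset of size at least $\e|P_i|$. A partition is \emph{weakly $\e$-regular} if such cells contain at least $(1-\e)|V|^k$ tuples. Here too we obtain an exponent which is independent of $d$, although we do not claim that it is optimal.

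\begin{corollary}\label{cor:weak}
For every $k\geq 3$ there is $C$ such that for all $d\geq 1$ and $0<\e\leq 1/2$, every $k$-graph $H$ with $\SVC(H)\leq d$ has a weakly $\e$-regular equipartition $\calP$ with $\log|\calP|\leq Cd^{k-1}\e^{-(k^2-4)}\log(1/\e)$.
\end{corollary}

One case is not completely settled. For $d=1$ we prove
\begin{equation}\label{eq:d1}
c\,\e^{-(2k-4)}\leq\log M_k(1,\e)\leq C\e^{-(2k-4)}\log(1/\e).
\end{equation}
So the exponent is again $2k-4$, but we do not know whether the logarithm is needed.

Our upper bound makes no use of partitions of the slice graphs. It rests instead on a packing theorem, Theorem \ref{thm:packing}, for families of subsets of a product which have small VC-dimension on each axis-parallel line. Coregliano and Malliaris \cite{CM1,CM2} showed, by way of high-arity PAC learning, that such families have bounded packing numbers. Holzman, Moran and Shlimovich \cite{HMS} proved uniform laws of large numbers for them. Our contribution here is the exact order of the logarithm of the packing number. We obtain it by running the conditional variance argument of Haussler \cite{Haussler} one coordinate at a time, with the help of an inequality that goes back to Long \cite{Long}.

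\subsection{Notation}
All sets are finite, logarithms have base $2$, and $[n]=\{1,\dots,n\}$. A partition is an \emph{equipartition} if the sizes of its parts differ by at most $1$. We identify subsets of $[n]$ with vectors in $\{0,1\}^n$. For subsets $F,G$ of a nonempty ground set $\Omega$, put $\dist(F,G)=|F\triangle G|/|\Omega|$. A family is \emph{$\delta$-separated} if distinct members have distance at least $\delta$. If $\calN$ is a maximal $\delta$-separated subfamily of $\calF$, then every member of $\calF$ is within distance $\delta$ of a member of $\calN$. The \emph{link} of a vertex $x$ in a $k$-graph $(V,E)$ is
$$
L_x=\{(y_1,\dots,y_{k-1})\in V^{k-1}:(x,y_1,\dots,y_{k-1})\in\overline{E}\}.
$$

\section{Preliminaries}

In Section \ref{ss:sym} we reduce homogeneity to a statement about links. Section \ref{ss:vc} contains the facts about VC-dimension that we need.

\subsection{Averaging and symmetry}\label{ss:sym}

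It is convenient to separate the two roles played by $\e$.

\begin{definition}
Let $H=(V,E)$ be a $k$-graph. A partition of $V$ is \emph{$(\alpha,\beta)$-homogeneous} if its cells with density in $[\beta,1-\beta]$ contain at most $\alpha|V|^k$ tuples altogether.
\end{definition}

A partition is homogeneous as soon as vertices in the same part usually have similar links. The counting behind this is that of Fox, Pach and Suk \cite{FPS}, and related statements appear in \cite{T1,GSW}.

\begin{lemma}\label{lem:symmetry}
Let $H=(V,E)$ be a $k$-graph and let $\calP$ be a partition of $V$. Choose $x\in V$ uniformly, and then choose $x'$ uniformly from the part containing $x$. If $\EE\dist(L_x,L_{x'})\leq\eta$, then $\calP$ is $(k\eta/\beta,\beta)$-homogeneous for every $0<\beta\leq 1/2$.
\end{lemma}
\begin{proof}
Note that $x'$ is also uniform in $V$. Take independent copies $(x_1,x_1'),\dots,(x_k,x_k')$ of $(x,x')$, and for $0\leq i\leq k$ let $w_i=(x_1',\dots,x_i',x_{i+1},\dots,x_k)$. The tuples $w_{i-1}$ and $w_i$ agree outside position $i$, and their common entries form a uniform element of $V^{k-1}$ independent of $(x_i,x_i')$. So the probability that exactly one of them lies in $\overline{E}$ is at most $\eta$. Hence the probability that exactly one of $w_0,w_k$ lies in $\overline{E}$ is at most $k\eta$.

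Conditioned on the cell containing $w_0$, the tuples $w_0$ and $w_k$ are independent and uniform in that cell. If the cell has density $p\in[\beta,1-\beta]$, then exactly one of them lies in $\overline{E}$ with probability $2p(1-p)\geq\beta$. Thus $w_0$ lies in such a cell with probability at most $k\eta/\beta$.
\end{proof}

\subsection{VC-dimension and conditional variances}\label{ss:vc}

The Sauer--Shelah lemma \cite{Sauer,Shelah} states that a family $\calC\subseteq\{0,1\}^n$ of VC-dimension at most $d$ has at most $\sum_{i\leq d}\binom ni$ members. This sum is at most $(en/d)^d$ when $n\geq d\geq 1$.

For $W\subseteq\{0,1\}^n$, let $e(W)$ be the number of edges of the cube inside $W$, that is, the number of unordered pairs in $W$ which differ in exactly one coordinate. Haussler, Littlestone and Warmuth \cite{HLW} proved that $e(W)\leq d|W|$ when $W$ has VC-dimension at most $d$. We need a version for sets which are only close to a family of small VC-dimension. Write $\ham(w,\calC)$ for the least number of coordinates in which $w$ differs from a member of $\calC$.

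\begin{lemma}\label{lem:long}
Let $\calC\subseteq\{0,1\}^n$ be nonempty, with VC-dimension at most $d$. Then for every $W\subseteq\{0,1\}^n$,
$$
e(W)\leq 5\sum_{w\in W}\big(d+\ham(w,\calC)\big).
$$
\end{lemma}

Up to its formulation and the value of the constant, this is due to Long \cite{Long}. We give a full proof in the appendix. As in \cite{Haussler}, a bound on edges yields a bound on conditional variances. Below, $\xi_{-i}$ denotes the vector $\xi$ with its $i$-th coordinate deleted.

\begin{lemma}\label{lem:variance}
Let $\calC\subseteq\{0,1\}^n$ be nonempty, with VC-dimension at most $d$, and let $\xi$ be any random element of $\{0,1\}^n$. Then
$$
\sum_{i=1}^n\EE\Var(\xi_i\mid\xi_{-i})\leq 5\big(d+\EE\ham(\xi,\calC)\big).
$$
\end{lemma}
\begin{proof}
Let $p(w)=\PP(\xi=w)$ and $W_t=\{w:p(w)>t\}$. With sums running over the edges $uv$ of the cube, and with $0/0$ read as $0$, the left side equals
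$$
\sum_{uv}\frac{p(u)p(v)}{p(u)+p(v)}\leq\sum_{uv}\min\{p(u),p(v)\}=\int_0^1e(W_t)\,dt.
$$
By Lemma \ref{lem:long}, the integral is at most $5\sum_wp(w)(d+\ham(w,\calC))$.
\end{proof}

\section{A packing theorem for subsets of a product}

A \emph{line} in $Y_1\times\dots\times Y_r$ is a set obtained by fixing all coordinates but one. We take the following terminology from \cite{HMS}.

\begin{definition}
Let $\calF$ be a family of subsets of $Y_1\times\dots\times Y_r$. Its \emph{linear VC-dimension} $\LVC(\calF)$ is the largest size of a subset of a line which is shattered by $\calF$.
\end{definition}

The goal of this section is the following theorem. For $r=1$ it is, up to constants, Haussler's packing lemma \cite{Haussler}.

\begin{theorem}\label{thm:packing}
For every $r\geq 1$ there is $C_r$ such that the following holds for all $d\geq 1$ and $0<\delta\leq 1$. If $\calF$ is a nonempty $\delta$-separated family of subsets of $Y_1\times\dots\times Y_r$ with $\LVC(\calF)\leq d$, then
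$$
\log|\calF|\leq C_r\,d^{r}\delta^{-(r-1)}\log(2/\delta).
$$
\end{theorem}

The idea is to round every section of every member of $\calF$, using the theorem for $r-1$, and to show that $O(d/\delta)$ random rounded sections nearly determine the member. The rounding is fixed before the sections are sampled. This keeps the samples exchangeable, which is what lets us use Lemma \ref{lem:variance}.

\begin{proof}
We use induction on $r$, treating the base case along the way. Put
$$
m=\lfloor 40d/\delta\rfloor,\qquad\eta=\delta/48,\qquad Z=Y_2\times\dots\times Y_r,
$$
where $Z$ is a single point if $r=1$. For $F\subseteq Y_1\times Z$ and $y\in Y_1$, let $F_y=\{z\in Z:(y,z)\in F\}$.

We first define the rounding $\widetilde F$ of each $F\in\calF$. If $r=1$, let $\widetilde F=F$. If $r\geq 2$, then for each $y\in Y_1$ choose a maximal $\eta$-separated subfamily $\calN_y$ of $\{F_y:F\in\calF\}$. Define $\widetilde F$ by letting $\widetilde F_y$ be a member of $\calN_y$ nearest to $F_y$. In both cases,
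\begin{equation}\label{eq:round}
\dist(F,\widetilde F)\leq\eta\quad\text{for all }F\in\calF.
\end{equation}
Given $y_1,\dots,y_m\in Y_1$, call $(\widetilde F_{y_1},\dots,\widetilde F_{y_m})$ the \emph{type} of $F$. Let $T$ be the maximum number of types, over all choices of $y_1,\dots,y_m$. If $r=1$, the Sauer--Shelah lemma gives $\log T\leq d\log(40e/\delta)$. If $r\geq 2$, then $\LVC(\calN_y)\leq d$ for all $y$, so the induction hypothesis gives
$$
\log T\leq\frac{40d}{\delta}\cdot C_{r-1}d^{r-1}\Big(\frac{48}{\delta}\Big)^{r-2}\log\frac{96}{\delta}.
$$
It therefore suffices to prove that $|\calF|\leq 2T$.

Choose $\omega=(y_1,\dots,y_{m+1},z)\in Y_1^{m+1}\times Z$ and $F\in\calF$ uniformly and independently. For $i\in[m+1]$, let $\xi_i$ be the indicator of the event $(y_i,z)\in\widetilde F$. Let $\calC_\omega\subseteq\{0,1\}^{m+1}$ consist of the membership patterns of the (unrounded) members of $\calF$ on the points $(y_1,z),\dots,(y_{m+1},z)$. These points lie on a line, so $\calC_\omega$ has VC-dimension at most $d$. Each of them is uniform in $Y_1\times Z$, so comparing $\xi$ with the pattern of $F$ and using \eqref{eq:round} gives $\EE\ham(\xi,\calC_\omega)\leq(m+1)\eta$. Applying Lemma \ref{lem:variance} for each fixed $\omega$ and averaging, we get
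$$
\sum_{i=1}^{m+1}\EE\Var(\xi_i\mid\omega,\xi_{-i})\leq 5d+5(m+1)\eta.
$$
The terms on the left are equal, by symmetry in $y_1,\dots,y_{m+1}$. Hence
\begin{equation}\label{eq:var}
\EE\Var(\xi_{m+1}\mid\omega,\xi_1,\dots,\xi_m)\leq\frac{5d}{m+1}+5\eta.
\end{equation}

Let $\sigma$ be the type of $F$ with respect to $y_1,\dots,y_m$, and choose $G$ uniformly among the members of $\calF$ of type $\sigma$. Given $\omega$ and $\sigma$, the sets $F$ and $G$ are independent and identically distributed. Moreover, the point $(y_{m+1},z)$ is independent of $(F,G)$. Consequently,
$$
\EE\dist(\widetilde F,\widetilde G)=\PP\big((y_{m+1},z)\in\widetilde F\triangle\widetilde G\big)=2\,\EE\Var(\xi_{m+1}\mid\omega,\sigma).
$$
The pair $(\omega,\sigma)$ determines $\xi_1,\dots,\xi_m$, and further conditioning does not increase an expected conditional variance. So \eqref{eq:round} and \eqref{eq:var} give
$$
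\EE\dist(F,G)\leq 2\eta+\frac{10d}{m+1}+10\eta\leq\frac\delta2.
$$
Since $\calF$ is $\delta$-separated, it follows that $\PP(F=G)\geq 1/2$. On the other hand, for fixed $y_1,\dots,y_m$, each type contributes exactly $1/|\calF|$ to the probability that $F=G$. Thus $1/2\leq T/|\calF|$, as required.
\end{proof}

\section{Proof of the Main Theorem}

We prove the two halves of Theorem \ref{thm:main} in the following more precise forms.

\begin{theorem}\label{thm:upper}
For every $k\geq 3$ there is $C$ such that for all $d\geq 1$ and $\alpha,\beta\in(0,1/2]$, every $k$-graph $H$ with $\SVC(H)\leq d$ has an $(\alpha,\beta)$-homogeneous equipartition $\calP$ with
$$
\log|\calP|\leq C\,d^{k-1}(\alpha\beta)^{-(k-2)}\log\frac{1}{\alpha\beta}.
$$
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $k\geq 3$ there are $c,\e^*>0$ such that the following holds for all $d\geq 1$ and $0<\e<\e^*$. There are arbitrarily large $k$-partite $k$-graphs $H$ with $\SVC(H)\leq d$, all of whose $\e$-homogeneous partitions $\calP$ satisfy
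$$
\log|\calP|\geq
\begin{cases}
c\,d^{k-1}\e^{-(2k-4)}\log(1/\e)&\text{if }d\geq 2,\\
c\,\e^{-(2k-4)}&\text{if }d=1.
\end{cases}
$$
\end{theorem}

Theorem \ref{thm:main} and \eqref{eq:d1} follow on taking $\alpha=\beta=\e$. For Corollary \ref{cor:weak}, take $\alpha=\e$ and $\beta=\e^{k+1}$. If a cell has density less than $\e^{k+1}$, then any product of subsets of relative size at least $\e$ has density less than $\e$, so the cell is weakly $\e$-regular. Cells of density greater than $1-\e^{k+1}$ are handled symmetrically.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $H=(V,E)$ and $\calF=\{L_x:x\in V\}$. Consider a line in $V^{k-1}$. If two of its $k-2$ fixed coordinates are equal, then no link meets it. Otherwise these coordinates form a set $S\in\binom V{k-2}$, and $L_x$ meets the line in a copy of the neighborhood of $x$ in $H_S$. Hence $\LVC(\calF)\leq d$.

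Let $\delta=\alpha\beta/(4k)$, and let $t$ be the size of a maximal $\delta$-separated subfamily of $\calF$. Assigning each link to a nearest member of this subfamily divides $V$ into $t$ classes, with $\dist(L_x,L_{x'})\leq 2\delta$ whenever $x,x'$ are in the same class. Put $M=\lceil t/\delta\rceil$. By Theorem \ref{thm:packing} with $r=k-1$,
$$
\log M\leq C_{k-1}d^{k-1}\delta^{-(k-2)}\log(2/\delta)+\log(2/\delta),
$$
so it is enough to find a suitable equipartition with at most $M$ parts.

If $|V|\leq M$, use the partition into singletons, whose cells all have density $0$ or $1$. Otherwise, list the vertices one class after another, and let $\calP$ be an equipartition of the list into $M$ intervals. Fewer than $t$ intervals meet more than one class, and they contain at most $2t|V|/M\leq 2\delta|V|$ vertices in total. So Lemma \ref{lem:symmetry} applies with $\eta=4\delta$, and $\calP$ is $(\alpha,\beta)$-homogeneous.
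\end{proof}

\subsection{The construction}\label{ss:construction}

We begin with an informal outline of the proof of Theorem \ref{thm:lower}. Let $q$ be a small constant times $\e^{-1}$.

\vspace{2mm}

\noindent\underline{Step 1 (Coarse structure)}: Give every vertex a residue modulo $q$, and allow only edges whose residues sum to zero. One group of vertices is given all the edges that this rule permits. This forces a homogeneous partition to separate the residue classes almost perfectly.

\vspace{2mm}

\noindent\underline{Step 2 (Fine structure)}: Each vertex in a second group selects a $1/q$ fraction of its permitted edges. These edges have density only about $\e^2$. Once the residues are separated, however, their relative density $1/q$ is too large to be ignored. So a typical part must confine the links of its vertices to a small constant fraction of the permitted tuples.

\vspace{2mm}

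\noindent\underline{Step 3 (Counting)}: Assemble each selection from about $d^{k-1}q^{2k-4}$ words of a code, in such a way that confining a single word costs about $\log q$ bits.

\vspace{2mm}

Let $Z=[h]\times[q]$. A \emph{word} is a subset of $Z$ with exactly one point in each column $\{i\}\times[q]$. The next lemma supplies the code. It is a routine random construction, of the kind used for samplers and list-recoverable codes, and its proof is in the appendix. The related fact that a family of VC-dimension $2$ may be hard to cover by small sets was observed for projective planes in \cite{BKMS}.

\begin{lemma}\label{lem:code}
There is $q_0$ such that the following holds whenever $q\geq q_0$ and $h\in\{1,\lfloor(\log q)/30\rfloor\}$. There are $K>0$ and a set $\calW$ of at most $K$ words with the following properties.
\begin{enumerate}[\upshape(a)]
\item Distinct members of $\calW$ share at most one point.
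\item Any union of at most $q/2$ words is disjoint from at least $2^{-h-2}K$ members of $\calW$.
\item If $S\subseteq Z$ and $|S|\leq 2^{-24}hq$, then at most $2^{-10h}K$ members $w\in\calW$ satisfy $|w\cap S|\geq h/2$.
\end{enumerate}
\end{lemma}

Fix integers $k\geq 3$, $d\geq 1$ and $q\geq\max\{q_0,4k\}$. Set
$$
D=\max\{1,\lfloor d/2\rfloor\},\qquad N=\Big\lfloor\frac{q}{2k}\Big\rfloor,\qquad
h=\begin{cases}\lfloor(\log q)/30\rfloor&\text{if }d\geq 2,\\ 1&\text{if }d=1,\end{cases}
$$
and take $K$ and $\calW$ from Lemma \ref{lem:code}. Define the set of \emph{rows} to be
$$
R=\big\{(u,a)\in[Dq]^{k-1}\times[N]^{k-2}:u_1+\dots+u_{k-1}\equiv 0\pmod q\big\}.
$$
Then
\begin{equation}\label{eq:R}
|R|=D^{k-1}(qN)^{k-2}.
\end{equation}
Call a function $x:R\to\calW$ \emph{proper} if $x(u,a)\cap x(u,a')=\emptyset$ whenever $a$ and $a'$ differ in exactly one coordinate. Let $X$ be the set of proper functions. Each row is constrained by at most $(k-2)N\leq q/2$ others. Choosing the values one at a time and using Lemma \ref{lem:code}(b), we find
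\begin{equation}\label{eq:X}
|X|\geq(2^{-h-2}K)^{|R|}.
\end{equation}

We now define a $k$-partite $k$-graph $G$, with disjoint \emph{sides} $Y_0,\dots,Y_{k-1}$. Let $Y_0=X\cup\{*\}$, where $*$ is a new vertex. Let $Y_1,\dots,Y_{k-2}$ be copies of $[Dq]\times[N]$, and let $Y_{k-1}=[Dq]\times Z$. Each vertex has a \emph{residue} modulo $q$. It is $0$ for the vertices of $X$, it is $-1$ for $*$, and it is the first coordinate for all other vertices.

Let $A$ be the set of tuples in $Y_1\times\dots\times Y_{k-1}$ whose residues sum to $0$. We identify $A$ with $R\times Z$, by letting $((u,a),z)$ correspond to
$$
\big((u_1,a_1),\dots,(u_{k-2},a_{k-2}),(u_{k-1},z)\big).
$$
The edges of $G$ are of two kinds.
\begin{itemize}
\item The vertex $*$ forms an edge with every tuple in $Y_1\times\dots\times Y_{k-1}$ whose residues sum to $1$.
\item A vertex $x\in X$ forms an edge with every $(\rho,z)\in A$ such that $z\in x(\rho)$.
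\end{itemize}
Note that the residues in every edge sum to $0$.

\begin{proposition}\label{prop:svc}
$\SVC(G)\leq d$.
\end{proposition}
\begin{proof}
Suppose a set $J$ of size $s\geq 2$ is shattered in a slice graph $G_S$. We show that $s\leq d$. Since $G_S$ has an edge, $S$ has one vertex in each of $k-2$ sides, and all edges of $G_S$ run between the other two sides, which we call \emph{free}. The vertices of $J$ have a common neighbor. So $J$ lies in one side and in one connected component of $G_S$, and this component is not complete bipartite.

If $*\in S$, then adjacency in $G_S$ is given by a congruence on the sum of the two residues, and every nontrivial component is complete bipartite. So $*\notin S$. If $Y_0$ is free, then the neighbors of $*$ and the neighbors of vertices in $X$ have different residues, so the component of $*$ is a star and does not contain $J$. We may therefore ignore the edges of the first kind.

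\emph{Case 1: some $Y_i$ with $1\leq i\leq k-2$ is free.} A vertex in the other free side has at most $D$ neighbors $(u_i,a_i)\in Y_i$. Indeed, the congruence leaves $D$ choices for $u_i$, and for each of them properness leaves at most one choice for $a_i$. If $J\subseteq Y_i$, this gives $s\leq D$. Otherwise, each vertex of $J$ has at least $2^{s-1}\geq s$ neighbors in $Y_i$, and again $s\leq D\leq d$.

\emph{Case 2: the free sides are $Y_0$ and $Y_{k-1}$.} There are $D$ \emph{blocks} $\{u_{k-1}\}\times Z$ permitted by the congruence, and the neighborhood of each $x\in X$ consists of one member of $\calW$ in each of these blocks. If $d=1$, then $D=h=1$, so each $x\in X$ has degree $1$. All components are then stars or single vertices, a contradiction. So $d\geq 2$, and it suffices to show that $s\leq 2D$.

Suppose $J\subseteq Y_{k-1}$. If three points of $J$ were in one block, then one member of $\calW$ would contain all three and another would contain exactly two, contrary to Lemma \ref{lem:code}(a). Hence $s\leq 2D$.

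Suppose instead that $J\subseteq X$ and $s>2D$. By passing to a subset, assume $s=2D+1$. In a given block, the vertices of $J$ use at most $s$ distinct words. The points lying in exactly one of these words cut out at most $s$ subsets of $J$. By Lemma \ref{lem:code}(a), at most $\binom s2$ points lie in two or more of them. Counting nonempty subsets of $J$ gives
$$
2^{2D+1}-1\leq D\Big(s+\binom s2\Big)=D(D+1)(2D+1).
$$
This is false for $D=1$ and $D=2$, where it reads $7\leq 6$ and $31\leq 30$. From then on, increasing $D$ by one multiplies the left side by more than $4$ and the right side by less than $3$. So it is false for all $D$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put
$$
\kappa=(k+1)^k,\qquad\gamma=\frac{2^{-30}}{k\kappa},\qquad q=\lfloor\gamma/\e\rfloor,
$$
so that $\e q\leq\gamma$. Choose $\e^*$, depending only on $k$, small enough that $q\geq\max\{q_0,4k,2^{30}\}$. Let $G$ be the $k$-graph of Section \ref{ss:construction}.

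Let $n$ be any common multiple of $|X|,|Y_1|,\dots,|Y_{k-1}|$. For each of the $k+1$ sets $U\in\{X,\{*\},Y_1,\dots,Y_{k-1}\}$, replace every vertex of $U$ by $n/|U|$ copies, forming a set $\widehat U$ of size $n$. Let $H=(V,E)$ be the resulting blow-up of $G$. Its edges are obtained from those of $G$ by choosing one copy of each vertex. Then $|V|^k=\kappa n^k$. Each slice graph of $H$ is edgeless or is a blow-up of a slice graph of $G$. A shattered set cannot contain two copies of one vertex, so $\SVC(H)\leq d$ by Proposition \ref{prop:svc}.

Copies inherit their side and residue, and we call this pair the \emph{color} of a vertex. Let $\widehat A$ be the set of tuples in $\widehat Y_1\times\dots\times\widehat Y_{k-1}$ whose residues sum to $0$. Residues are equidistributed in each of these $k-1\geq 2$ sets. So $|\widehat A|=n^{k-1}/q$, and the $i$-th coordinate of a uniform element of $\widehat A$ is uniform in $\widehat Y_i$.

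Let $\calP$ be any $\e$-homogeneous partition of $H$. Call a cell \emph{sparse}, \emph{mixed} or \emph{dense} according as its density lies in $[0,\e)$, $[\e,1-\e]$ or $(1-\e,1]$. Call a part \emph{pure} if more than a $1-\e$ fraction of its vertices have the same color. A vertex is \emph{typical} if it lies in a pure part and has the majority color of that part. Let $A'$ be the set of tuples in $\widehat A$ all of whose coordinates are typical.

\begin{claim}\label{cl:typical}
$|\widehat A\setminus A'|\leq 3k\kappa\gamma|\widehat A|$.
\end{claim}
\begin{proof}
We first show that every factor $P$ of a dense cell is pure. By averaging, we can fix one vertex in each of the other $k-1$ factors so that more than $(1-\e)|P|$ vertices of $P$ complete them to an edge. Any $k-1$ vertices of an edge determine the side and residue of the last one, so these vertices of $P$ all have the same color.

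At most $2\e\kappa n^k$ tuples of $\overline{E}$ lie in sparse or mixed cells. Fix $i\in[k-1]$. Each $v\in\widehat Y_i$ occurs in $n^{k-1}/q$ tuples of $\overline{E}\cap(\widehat{\{*\}}\times\widehat Y_1\times\dots\times\widehat Y_{k-1})$. If the part of $v$ is not pure, none of these tuples is in a dense cell. Hence at most $2\e q\kappa n\leq 2\kappa\gamma n$ vertices of $\widehat Y_i$ lie in parts which are not pure. The pure parts contain at most $\e|V|\leq\kappa\gamma n$ vertices which are not typical. So at most a $3\kappa\gamma$ fraction of $\widehat Y_i$ is not typical, and the claim follows by a union bound over $i$.
\end{proof}

For $P\in\calP$ and $y\in V^{k-1}$, the set $P\times\{y\}$ lies in a single cell. Define
$$
T_P=(\widehat A\setminus A')\cup\{y\in A':\text{the cell containing $P\times\{y\}$ is not sparse}\}.
$$
Write $P(v)$ for the part containing a vertex $v$. The next claim says that, on average, $T_{P(x)}$ is a small subset of $\widehat A$ which nevertheless contains most of $L_x\cap\widehat A$.

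\begin{claim}\label{cl:container}
For a uniformly random $(x,y)\in\widehat X\times\widehat A$,
\begin{equation}\label{eq:container}
\PP\big(y\in T_{P(x)}\big)+q\,\PP\big(y\in L_x\setminus T_{P(x)}\big)\leq 2^{-26}.
\end{equation}
\end{claim}
\begin{proof}
If $y\in T_{P(x)}$, then $y\notin A'$, or $(x,y)\in\overline{E}$, or $(x,y)$ is a tuple outside $\overline{E}$ in a mixed or dense cell. The first event has probability at most $3k\kappa\gamma$, by Claim \ref{cl:typical}. The second has probability $1/q$, since a word occupies a $1/q$ fraction of $Z$. At most $2\e\kappa n^k$ tuples are of the third kind, while $|\widehat X\times\widehat A|=n^k/q$. Hence
$$
\PP\big(y\in T_{P(x)}\big)\leq 3k\kappa\gamma+1/q+2\kappa\gamma.
$$

For the second term, let $B\subseteq V^{k-1}$ be the union of those boxes $P_1\times\dots\times P_{k-1}$, with all $P_i\in\calP$, which meet $A'$. Suppose such a box contains $y\in A'$. Then a fraction of at least $(1-\e)^{k-1}\geq 1/2$ of its tuples have the same sequence of colors as $y$, and these tuples belong to $\widehat A$. Therefore $|B|\leq 2|\widehat A|$. If $y\in\widehat A$ lies in $L_x\setminus T_{P(x)}$, then $(x,y)$ is a tuple of $\overline{E}$ in a sparse cell contained in $V\times B$. There are at most $\e|V||B|\leq 2(k+1)\e n|\widehat A|$ such tuples, so
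$$
q\,\PP\big(y\in L_x\setminus T_{P(x)}\big)\leq 2(k+1)\gamma.
$$
The two bounds add up to at most $7k\kappa\gamma+1/q\leq 2^{-27}$.
\end{proof}

We now return to $G$. For each vertex $v$ of $G$, independently choose a uniformly random copy $\phi(v)\in V$, and apply $\phi$ to tuples coordinatewise. If $(x,y)$ is uniform in $X\times A$, then $(\phi(x),\phi(y))$ is uniform in $\widehat X\times\widehat A$. So we can fix $\phi$ such that \eqref{eq:container} still holds with $(\phi(x),\phi(y))$ in place of $(x,y)$. Recalling that $A=R\times Z$, define, for $P\in\calP$ and $\rho\in R$,
$$
S(P,\rho)=\{z\in Z:\phi(\rho,z)\in T_P\},
$$
and write $P_x=P(\phi(x))$ for $x\in X$. As $|Z|=hq$, our choice of $\phi$ means that
$$
\EE_{x\in X,\,\rho\in R}\bigg[\frac{|S(P_x,\rho)|}{hq}+\frac{|x(\rho)\setminus S(P_x,\rho)|}{h}\bigg]\leq 2^{-26}.
$$
Say that $\rho$ is \emph{good for $x$} if the quantity in brackets is at most $2^{-24}$. In this case
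\begin{equation}\label{eq:good}
|S(P_x,\rho)|\leq 2^{-24}hq\quad\text{and}\quad|x(\rho)\cap S(P_x,\rho)|\geq h/2.
\end{equation}
By Markov's inequality, $\rho$ is good for $x$ for at least three quarters of the pairs $(x,\rho)$. Hence the set $X'$ of those $x\in X$ with at least $|R|/2$ good rows satisfies $|X'|\geq|X|/2$.

Finally, we count the members $x$ of $X'$. There are at most $|\calP|$ choices for $P_x$, and at most $2^{|R|}$ choices for the set of good rows. Given these, \eqref{eq:good} and Lemma \ref{lem:code}(c) leave at most $2^{-10h}K$ values of $x(\rho)$ for each good row. There are at most $K$ values for each other row. Together with \eqref{eq:X}, this gives
$$
\tfrac12\,(2^{-h-2}K)^{|R|}\leq|X'|\leq|\calP|\cdot 2^{|R|}\cdot 2^{-5h|R|}K^{|R|}.
$$
Using \eqref{eq:R}, we conclude that
$$
\log|\calP|\geq(4h-3)|R|-1\geq hD^{k-1}(qN)^{k-2}-1.
$$
Here $D\geq d/3$, and both $q$ and $N$ are $\Omega_k(1/\e)$. Also $h=\Omega_k(\log(1/\e))$ if $d\geq 2$, and $h=1$ if $d=1$. Since $n$ can be taken arbitrarily large, the theorem follows.
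\end{proof}

We remark that Theorem \ref{thm:packing} is consequently sharp, up to the value of $C_r$, for all $r,d\geq 2$ and small $\delta$. Indeed, take $k=r+1$ and $\delta=\e^2/(4k)$. The proof of Theorem \ref{thm:upper} turns a maximal $\delta$-separated family of $t$ links of $H$ into an $\e$-homogeneous partition with at most $\lceil t/\delta\rceil$ parts. For the $k$-graph just constructed, this forces $\log t=\Omega_r(d^r\delta^{-(r-1)}\log(1/\delta))$.

\appendix

\section{}

This appendix contains the two postponed proofs. The first uses shifting, as in \cite{Haussler,Long}.

\begin{proof}[Proof of Lemma \ref{lem:long}]
For $0\leq s\leq n$, let $W_s=\{w\in W:\ham(w,\calC)\leq s\}$, and let $W_{-1}=\emptyset$. We first show that $W_s$ shatters no set of more than $5(d+s)$ coordinates. Suppose it shatters $j$ coordinates. Every pattern on these coordinates then differs in at most $s$ places from the restriction of a member of $\calC$. By the Sauer--Shelah lemma and the inequality $\sum_{i\leq b}\binom ji\leq 8^b(9/8)^j$,
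$$
2^j\leq\sum_{i\leq d}\binom ji\cdot\sum_{i\leq s}\binom ji\leq 8^{d+s}(81/64)^j.
$$
Since $(128/81)^5>8$, this gives $j\leq 5(d+s)$.

Given $U\subseteq\{0,1\}^n$ and $i\in[n]$, let $U^0,U^1\subseteq\{0,1\}^{[n]\setminus\{i\}}$ be the sections of $U$ on which coordinate $i$ equals $0$ and $1$. The \emph{$i$-shift} of $U$ is the set whose corresponding sections are $U^0\cup U^1$ and $U^0\cap U^1$. Shifting preserves sizes and inclusions. It does not decrease $e(U)$, because the number $|U^0\cap U^1|$ of edges in direction $i$ is unchanged, and
$$
e(U^0\cup U^1)+e(U^0\cap U^1)\geq e(U^0)+e(U^1).
$$
Further, any set $J$ shattered by the $i$-shift is shattered by $U$. If $i\notin J$, this holds because the two sets have the same restrictions to $J$. If $i\in J$, it holds because $U^0\cap U^1$ shatters $J\setminus\{i\}$.

A shift which changes a set reduces the total number of ones in its members. So by applying shifts simultaneously to $W_0\subseteq\dots\subseteq W_n=W$, we reach a chain $W_0^*\subseteq\dots\subseteq W_n^*$ of sets fixed by every shift. Each $W_s^*$ is closed downwards, so it shatters the support of each of its members. These members therefore have at most $5(d+s)$ ones. Writing $|w|$ for the number of ones in $w$, and counting each edge at its upper end, we obtain
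$$
e(W)\leq e(W_n^*)=\sum_{w\in W_n^*}|w|\leq\sum_{s=0}^n5(d+s)\big(|W_s|-|W_{s-1}|\big)=5\sum_{w\in W}\big(d+\ham(w,\calC)\big).
$$
This is the desired bound.
\end{proof}

The second proof uses the following Chernoff bounds for a binomial random variable $\zeta$. If $\EE\zeta\leq\mu$, then $\PP(\zeta\geq 2\mu)\leq e^{-\mu/3}$. If $\EE\zeta\geq\mu$, then $\PP(\zeta\leq\mu/2)\leq e^{-\mu/8}$.

\begin{proof}[Proof of Lemma \ref{lem:code}]
If $h=1$, take $K=q$ and let $\calW$ consist of all $q$ words. Now let $h=\lfloor(\log q)/30\rfloor$, which tends to infinity with $q$. Put $K=2^{12h}q$, and choose words $w_1,\dots,w_K$ uniformly and independently.

Suppose $S\subseteq Z$ has at most $q/2$ points in each column. A random word avoids $S$ with probability at least $2^{-h}$. So, except with probability at most $\exp(-2^{11h}q/8)$, at least $2^{-h-1}K$ indices $j$ satisfy $w_j\cap S=\emptyset$.

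Next suppose $|S|\leq 2^{-24}hq$, and let $p_i$ be the fraction of column $i$ which lies in $S$. For a random word $w$, the AM--GM inequality gives
$$
\EE\,2^{24|w\cap S|}\leq\prod_{i=1}^h(1+2^{24}p_i)\leq 2^h.
$$
By Markov's inequality, $\PP(|w\cap S|\geq h/2)\leq 2^{-11h}$. So, except with probability at most $\exp(-2^hq/3)$, at most $2^{1-11h}K\leq 2^{-10h}K$ indices $j$ satisfy $|w_j\cap S|\geq h/2$.

There are only $2^{hq}$ subsets of $Z$. Hence, with probability tending to $1$ as $q\to\infty$, both conclusions hold for all the relevant sets $S$. Moreover, the expected number of pairs $i<j$ with $|w_i\cap w_j|\geq 2$ is at most $K^2h^2/q^2\leq h^2q^{4/5}$. With probability tending to $1$, there are at most $q$ such pairs.

Fix an outcome with all these properties, delete one index from each such pair, and let $\calW$ consist of the remaining words. These words are distinct since $h\geq 2$, and they satisfy (a) and (c). Property (b) holds because $2^{-h-1}K-q\geq 2^{-h-2}K$.
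\end{proof}

\end{document}
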